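\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomially many positive solutions of singularly perturbed
Schr\"odinger equations from one homology class}
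\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D\subset\R^N$, $N\ge3$, be a smooth bounded domain with $H_d(D;\Z_2)\ne0$ for some $d\geq1$, and let $p$ be subcritical. We prove that, for every small $\e>0$ and every $k\le c(\e|\log\e|)^{-d}$, the problem
$$-\e^2\Delta v+v=v^p,\quad v>0,\quad v\in H^1_0(D)$$
has at least $(d-1)\lfloor k/2\rfloor+1$ solutions with $k$ peaks. For $d\ge2$ the number of positive solutions is thus at least of order $(\e|\log\e|)^{-2d}$. No symmetry or geometric nondegeneracy of $D$ is required. We also obtain polynomial lower bounds under the Berestycki--Lions conditions, where the limit problem may be degenerate, both for the Dirichlet problem and for trapping potentials with a topologically nontrivial well.
\end{abstract}

\section{Introduction}

Standing waves of the nonlinear Schr\"odinger equation in the semiclassical regime are described by
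\begin{equation}\label{eq:W}
-\e^2\Delta v+V(x)v=f(v),\quad v>0,\quad v\in H^1(\R^N),
\end{equation}
where $\e>0$ is small. We take $N\ge3$ and suppose that $V$ has a well:
\begin{itemize}
\item[(V1)] $V$ is continuous and $\underline V=\inf_{\R^N}V>0$.
\item[(V2)] $m_0=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded domain $\Omega$.
\end{itemize}
The bottom of the well is $K=\{x\in\Omega;\,V(x)=m_0\}$. An infinitely deep well with a flat bottom leads to the Dirichlet problem
\begin{equation}\label{eq:D}
-\e^2\Delta v+m_0v=f(v),\quad v>0,\quad v\in H^1_0(D)
\end{equation}
in a smooth bounded domain $D$. Both equations have the limit problem
\begin{equation}\label{eq:lim}
-\Delta U+m_0U=f(U),\quad U\in H^1(\R^N).
\end{equation}
By Berestycki and Lions \cite{BL}, it has a positive least energy solution $U$ when
\begin{itemize}
\item[(f1)] $f$ is continuous and $f(\xi)=0$ for $\xi\le0$.
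\item[(f2)] $f(\xi)=o(\xi)$ as $\xi\to0$.
\item[(f3)] $f(\xi)=o(\xi^p)$ as $\xi\to\infty$, for some $1<p<\frac{N+2}{N-2}$.
\item[(f4)] $F(\xi_0)>\frac12m_0\xi_0^2$ for some $\xi_0>0$, where $F(\xi)=\int_0^\xi f$.
\end{itemize}
We write $E$ for the energy of $U$. The question we study is how many positive solutions are forced by the topology of $D$ or of $K$.

The classical answers count solutions with one peak. For power-like $f$, Benci and Cerami \cite{BC1,BC2} bounded the number of solutions of the Dirichlet problem from below by the category of $D$. The corresponding results for \eqref{eq:W} are in \cite{CL,AMS}. Byeon and Jeanjean \cite{BJ} showed that (f1)--(f4) are enough for existence in a well. Under these conditions Cingolani, Jeanjean and Tanaka \cite{CJT} found at least ${\rm cupl}(K)+1$ solutions, where ${\rm cupl}$ is the cup-length. Solutions with a fixed number of peaks were obtained from nontrivial topology by Dancer and Yan \cite{DY1,DY2} and by Dancer, Hillman and Pistoia \cite{DHP}. None of these results gives a rate of growth for the number of solutions as $\e\to0$.

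Such a rate is known for the Neumann problem. Lin, Ni and Wei \cite{LNW} constructed solutions with $k$ interior peaks for all $k\le c(\e|\log\e|)^{-N}$, and Ao, Wei and Zeng \cite{AWZ} removed the logarithm. There the energy decreases both when two peaks approach each other and when a peak approaches the boundary, so one can maximize over the positions. In \eqref{eq:D} these two effects have opposite signs, and the problem in a ball has only one solution when $f$ is a power \cite{K}. Solutions of large energy concentrating on spheres or curves have also been constructed, but under radial symmetry \cite{AMN}, or near a nondegenerate curve and with a gap condition on $\e$ \cite{DKW}.

We show that one homology class is enough to produce polynomially many solutions, with an exponent governed by its degree. Our main result is the following.

\begin{theorem}\label{thm:1}
Let $N\ge3$, $m_0=1$ and $f(\xi)=\xi_+^p$ with $1<p<\frac{N+2}{N-2}$. Suppose that $H_d(D;\Z_2)\ne0$ for some $d\ge1$. Then there are $c,\e_0>0$ such that, for every $\e\in(0,\e_0)$ and every integer
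$$1\le k\le c\,(\e|\log\e|)^{-d},$$
problem \eqref{eq:D} has at least $(d-1)\lfloor k/2\rfloor+1$ solutions with $k$ peaks. In particular, if $d\ge2$, it has at least $c'(\e|\log\e|)^{-2d}$ solutions for some $c'>0$.
\end{theorem}

\begin{remark}\label{rem:peaks}
That $v$ has $k$ peaks means that there are points $x_1,\dots,x_k$ at mutual distances at least $\e|\log\e|$ such that
$$\Big\|v-\sum_{i=1}^kU\Big(\frac{\cdot-x_i}{\e}\Big)\Big\|_{L^\infty}\to0\quad\text{as }\e\to0,$$
uniformly in $k$. For example, every smooth bounded domain in $\R^3$ with a cavity has at least $c'(\e|\log\e|)^{-4}$ positive solutions, although its category may be $2$.
\end{remark}

The topological part of the proof uses neither uniqueness nor nondegeneracy of $U$. It gives a second result, in which the energy of $v$ is
$$J_\e(v)=\e^{-N}\int\tfrac12\e^2|\nabla v|^2+\tfrac12Vv^2-F(v)\,dx,$$
with $V=m_0$ for \eqref{eq:D}. Cohomology of $K$ is Alexander--Spanier cohomology.

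\begin{theorem}\label{thm:2}
Let $N\ge3$, $d\ge1$, and assume (f1)--(f4). Consider one of the following cases.
\begin{itemize}
\item[(D)] Problem \eqref{eq:D}, with $H_d(D;\Z_2)\neq0$. Set $k_\e=(\e|\log\e|)^{-d}$.
\item[(W)] Problem \eqref{eq:W}, where (V1)--(V2) hold, $V(x)\to\infty$ as $|x|\to\infty$, $V\le m_0+C\dist(\cdot,K)^\alpha$ near $K$ for some $\alpha>0$, and some map $K\to S^d$ is nonzero on $H^d(\cdot\,;\Z_2)$. Set $k_\e=\min\{(\e|\log\e|)^{-d},\e^{-\alpha}\}$.
\end{itemize}
For each $\delta\in(0,E/2)$ there are $c,\e_0>0$ such that, for almost every $\e\in(0,\e_0)$ and every integer $1\le k\le ck_\e$, there is a solution $v_k$ with $|J_\e(v_k)-kE|<\delta$. Thus there are at least $\lfloor ck_\e\rfloor$ solutions. The conclusion also holds for every $\e\in(0,\e_0)$ for which $J_\e$ satisfies the Palais--Smale condition.
\end{theorem}

\begin{remark}
The Palais--Smale condition holds for all $\e$ if $0<\mu F(\xi)\le\xi f(\xi)$ for $\xi>0$ and some $\mu>2$. In case (W) one can take $\alpha=2$ for any $C^2$ potential. The topological assumption holds if $K$ is a closed $d$-manifold, and with $d=N-1$ if $K$ separates $\R^N$.
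\end{remark}

\begin{remark}
We prove lower bounds only, and we do not know whether the logarithms can be removed. Theorem \ref{thm:2} distinguishes solutions by their energies and, unlike Theorem \ref{thm:1}, does not locate them. This is why we assume $V\to\infty$, which is not needed in \cite{CJT}.
\end{remark}

As in \cite{CJT}, we use a map $\Phi_\e$ made of dilations of $U$, and a map $\Psi_\e$ made of centers of mass and the Pohozaev functional. The idea of placing many peaks on one cycle goes back to Bahri and Coron \cite{BCo}. Three ingredients allow $k$ to grow like a power of $1/\e$.

The first is a map from $D$, or from a neighborhood of $K$, to $S^d$. Its fibers over $k$ well separated points keep $k$ peaks apart, and no deformation of $\Phi_\e$ can avoid functions with one peak on each fiber. On these functions we bound the energy from below, with an exponentially small error, by the IMS localization formula \cite{Si} with exponentially varying cut-off functions. A related intersection argument, for peaks starting on circles, was recently used by Zhang \cite{Z} in work on the Wei--Yan conjecture.

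The second is a gradient estimate (Proposition \ref{prop:grad}). We apply the Pohozaev identity to a vector field which is constant near each peak. It shows that, at an almost critical point, the repulsion of the boundary is too weak to cancel the attraction between the peaks in the energy.

The third is a Stiefel--Whitney class of the covering given by labelling the peaks. Through the genus of Schwarz \cite{Sc}, used as in the theory of category weight \cite{FH}, it produces many solutions for each $k$.

Section \ref{sec:2} contains preliminaries. In Section \ref{sec:3} we define $\Phi_\e$ and $\Psi_\e$ and prove the intersection property. Section \ref{sec:4} gives the gradient estimate, and Section \ref{sec:5} the proofs of the two theorems.

\section{Preliminaries}\label{sec:2}

We write $\norm{\cdot}$, $\norm{\cdot}_{-1}$ and $\norm{\cdot}_r$ for the norms of $H^1(\R^N)$, $H^{-1}(\R^N)$ and $L^r(\R^N)$, and $2^*=\frac{2N}{N-2}$. Constants $c,C>0$ never depend on $\e$ or $k$, and $o(1)$ is uniform in $k$. For $u\in H^1(\R^N)$ we set
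$$\bar u(x)=\norm{u}_{L^{p+1}(B(x,1))}.$$
This function is continuous, tends to $0$ at infinity, and satisfies $|\bar u-\bar v|\le C\norm{u-v}$.

We treat the cases (D) and (W) together. In case (W) let
$$H=\Big\{u\in H^1(\R^N);\,\int V(\e x)u^2<\infty\Big\}$$
with its natural norm. In case (D) let $H=H^1_0(D/\e)$, extend functions by zero, and put
$$V=m_0+\dist(\cdot,D),\quad\Omega=\{\dist(\cdot,D)<1\},\quad K=\overline D,$$
so that (V1)--(V2) hold. With $u(x)=v(\e x)$, solutions are the nontrivial critical points on $H$ of
$$I(u)=\int\tfrac12|\nabla u|^2+\tfrac12V(\e x)u^2-F(u)\,dx;$$
positivity follows from (f1) and the maximum principle. Since $H$ embeds compactly in $L^2\cap L^{p+1}$, bounded Palais--Smale sequences have convergent subsequences.

\subsection{The limit problem}

Let $G(w)=\int F(w)-\frac12m_0w^2\,dx$ and
$$L(w)=\tfrac12\norm{\nabla w}_2^2-G(w),\qquad P(w)=\tfrac{N-2}2\norm{\nabla w}_2^2-NG(w).$$
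We fix a positive, radially decreasing least energy solution $U$. It decays exponentially together with its gradient, and $P(U)=0$ \cite{BL}. Moreover \cite{JT},
\begin{equation}\label{eq:E}
E=L(U)=\inf\{L(w);\,w\ne0,\ P(w)=0\}.
\end{equation}
For $s\in[\frac12,2]$, scaling gives
\begin{equation}\label{eq:scale}
\begin{aligned}
L(U(\cdot/s))&=\tfrac12\big(Ns^{N-2}-(N-2)s^N\big)E\le E-c(s-1)^2,\\
P(U(\cdot/s))&=\tfrac{N-2}2(s^{N-2}-s^N)\norm{\nabla U}_2^2.
\end{aligned}
\end{equation}
For $\delta>0$ we set
$$\calS_\delta=\{w\ne0;\,P(w)=0,\ L(w)\le E+\delta\}\cup\{U(\cdot/s);\,\tfrac12\le s\le2\}.$$
The next lemma is a form of concentration-compactness \cite{L}.

\begin{lemma}\label{lem:tight}
The set $\calS_1$ is bounded in $H^1(\R^N)$, and there are $\theta_0\in(0,1]$ and $\Lambda$ such that $4\theta_0\le\max\bar w\le\Lambda-1$ on $\calS_1$. For each $\theta\in(0,\theta_0]$ there are $\delta_0\in(0,1]$ and $R_0\ge1$ such that
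$$w\in\calS_{\delta_0},\ \ \bar w(y)\ge4\theta\quad\Longrightarrow\quad\bar w\le\theta/4\ \text{ outside }B(y,R_0).$$
\end{lemma}

\Proof The assertions are clear for the dilations of $U$. If $P(w)=0$, then $L(w)=\frac1N\norm{\nabla w}_2^2$ and $G(w)\ge0$. Boundedness follows from
\begin{equation}\label{eq:G}
G(w)\le-\tfrac14m_0\norm w_2^2+C\norm{\nabla w}_2^{2^*}.
\end{equation}
Also $P(w)=0$ gives $\norm w^2\le C\norm w_{p+1}^{p+1}\le C(\max\bar w)^{p-1}\norm w^2$, which bounds $\max\bar w$ from below.

For the last assertion it suffices to show that a sequence with $P(w_n)=0$, $L(w_n)\to E$ and $\bar w_n(0)\ge4\theta$ has a convergent subsequence. By \eqref{eq:E} and scaling, $G(w)\le C_*\norm{\nabla w}_2^{2^*}$ for all $w$, where $C_*$ is such that equality holds for $U$, and in the limit for $w_n$. We may assume $w_n\rightharpoonup w\ne0$. Both $G$ and $\norm{\nabla\cdot}_2^2$ split, up to $o(1)$, into the contributions of $w$ and $w_n-w$, by the Brezis--Lieb lemma. Since $2^*>2$, this forces $\norm{\nabla(w_n-w)}_2\to0$ and $\liminf G(w_n-w)\ge0$. By \eqref{eq:G}, $w_n\to w$ in $H^1(\R^N)$. \QED

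The constant $\theta$ will be chosen in the proof of Lemma \ref{lem:IMS}, independently of $\delta_0$ and $R_0$. These are then given by Lemma \ref{lem:tight}.

\subsection{A cycle and a map to the sphere}

In case (D) our conclusions become stronger as $d$ increases. We may therefore assume that $d$ is the largest integer with $H_d(D;\Z_2)\ne0$. In both cases $d\le N-1$.

\begin{lemma}\label{lem:top}
There are $\nu>0$ and a Lipschitz map $\psi:\Omega_1\to S^d$ on the set $\Omega_1=\{x\in\Omega;\,V(x)<m_0+2\nu\}\subset\subset\Omega$ with the following property. For small $\e$ there are a closed $d$-manifold $M$ and a continuous map $\iota:M\to\Omega_1$ such that $\psi\circ\iota$ has odd degree. In case (W), $\iota(M)$ lies within distance $\e$ of $K$. In case (D), $\iota$ does not depend on $\e$ and $\iota(M)\subset D$.
\end{lemma}

\Proof We first show that in case (D), too, some map $K\to S^d$ is nonzero on $H^d(\cdot\,;\Z_2)$. Let $\Z_{(2)}$ be the ring of fractions with odd denominator. By the maximality of $d$, the group $H_i(K;\Z)$ is finite of odd order for $i>d$, and $H_d(K;\Z)$ has no $2$-torsion. Hence $H^i(K;Q)=0$ for all $i>d$ and all $\Z_{(2)}$-modules $Q$. In particular a nonzero class in $H^d(K;\Z_2)$ lifts to $H^d(K;\Z_{(2)})$.

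The localized sphere $S^d_{(2)}$ is a mapping telescope of self-maps of $S^d$ of odd degree, and its homotopy groups are $\pi_i(S^d)\otimes\Z_{(2)}$ \cite{Su}. All obstruction groups vanish, so the lifted class is induced by a map $K\to S^d_{(2)}$. By compactness this map factors, up to homotopy, through $S^d$.

In both cases, extend the map $K\to S^d$ to a neighborhood and approximate it by a smooth map $\psi$. For small $\nu$ it is defined near $\overline{\Omega_1}$. It is nonzero on $H^d(\cdot\,;\Z_2)$ when restricted to the open $\e$-neighborhood of $K$, and in case (D) when restricted to $D$. So it is nonzero on a homology class of that open set. By Thom \cite{T}, every mod $2$ homology class is the image of the fundamental class of a closed manifold. \QED

\subsection{Centers of mass}

We write $C_k(X)$ for the space of $k$-element subsets of $X$. Let $\calN_0$ be the set of $u\in H$ with $\max\bar u<\Lambda$ for which there are $y_1,\dots,y_k$ such that
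\begin{equation}\label{eq:N0}
|y_i-y_j|>5R_0\ \ (i\ne j),\quad\bar u(y_i)>2\theta,\quad\bar u<\theta\ \text{ outside }\bigcup_iB(y_i,R_0).
\end{equation}
This set is open. For $u\in\calN_0$ the set $\{\bar u\ge\theta\}$ splits in a unique way into $k$ clusters of diameter less than $2R_0$, at mutual distances greater than $3R_0$. Let $\beta_i$ be the barycenter of $(\bar u-\theta)_+\,dx$ on the $i$-th cluster. That cluster lies in $B(\beta_i,2R_0)$, and
$$\beta:\calN_0\to C_k(\R^N),\qquad\beta(u)=\{\beta_1,\dots,\beta_k\},$$
is continuous.

\section{Two maps $\Phi_\e$ and $\Psi_\e$}\label{sec:3}

Let $A\geq1$ be a constant to be chosen later. From now on $\e$ is small and
\begin{equation}\label{eq:range}
R=A|\log\e|,\qquad1\le k\le c_A(\e|\log\e|)^{-d},
\end{equation}
where $c_A>0$ is fixed in Section \ref{sec:Psi}. In particular $k\le\e^{-N}$. All errors will be bounded by
$$\eta=C_0k(e^{-c_0R}+\e^\alpha),$$
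where the term $\e^\alpha$ is absent in case (D). Here $C_0$ is large and $c_0$ is small, independently of $A$.

\subsection{The map $\Phi_\e$}

Fix $\ell>0$ such that $F(\xi)\le\frac14m_0\xi^2$ for $0\le\xi\le U(\ell/4)$. Let $\calA$ be the compact set of configurations
$$a=\{(x_1,s_1),\dots,(x_k,s_k)\}\subset M\times[\tfrac12,2]$$
for which the points $y_i=\iota(x_i)/\e$ are at mutual distances at least $\ell$. Let $\partial\calA$ be the part where some distance equals $\ell$ or some $s_i\in\{\frac12,2\}$. Then $\calA\setminus\partial\calA$ is a manifold of dimension $k(d+1)$. With $U_R=(U-U(R/2))_+$ we define
$$\Phi_\e(a)=\max_{1\le i\le k}u_i,\qquad u_i(x)=U_R\Big(\frac{x-y_i}{s_i}\Big).$$
Each $u_i$ vanishes outside $B(y_i,R)$, and $\e R\to0$. So $\Phi_\e:\calA\to H$ is well defined and continuous. Partition $\R^N$ into measurable sets $G_1,\dots,G_k$ with $\Phi_\e(a)=u_i$ on $G_i$, and put
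$$Q(a)=\sum_i(s_i-1)^2+\sum_i\int_{\R^N\setminus G_i}|\nabla u_i|^2+u_i^2\,dx.$$
Since the $G_i$ are disjoint,
\begin{equation}\label{eq:overlap}
Q(a)\ge\int\min\{u_i,u_j\}^2\,dx\qquad(i\ne j).
\end{equation}

\begin{lemma}\label{lem:upper}
We have $I(\Phi_\e(a))\le kE+\eta-cQ(a)$ on $\calA$. In particular $I\circ\Phi_\e\le kE+\eta-b_0$ on $\partial\calA$, where $b_0>0$ does not depend on $\e$ or $k$.
\end{lemma}

\Proof We have $\norm{U_R-U}\le Ce^{-cR}$. On the support of $u_i$, the function $V(\e x)-m_0$ vanishes in case (D), and lies between $0$ and $C\e^\alpha(1+|x-y_i|)^\alpha$ in case (W). So \eqref{eq:scale} gives $I(u_i)\le E+\eta/k-c(s_i-1)^2$. Next,
$$I(\Phi_\e(a))=\sum_iI(u_i)-\sum_i\int_{\R^N\setminus G_i}\tfrac12|\nabla u_i|^2+\tfrac12V(\e x)u_i^2-F(u_i)\,dx.$$
If $u_i(x)>U(\ell/4)$, then $|x-y_i|<\ell/2$, and this happens for at most one $i$. Hence $u_i\le U(\ell/4)$ outside $G_i$, and the last integrand is at least $c(|\nabla u_i|^2+u_i^2)$. Finally, $Q\geq c$ on $\partial\calA$ by its definition and \eqref{eq:overlap}. \QED

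\subsection{The map $\Psi_\e$}\label{sec:Psi}

Consider the open set
$$\calN=\{u\in\calN_0;\ \e\beta_i\in\Omega_1\text{ and }|\beta_i-\beta_j|>10R\text{ for all }i\text{ and }j\ne i\}.$$
Fix $\kappa>0$ with $\kappa^2\pi^2\le\underline V$ and let $\omega(r)=\frac\pi2\min\{1,e^{\kappa(r-R)}\}$. For $u\in\calN$ we set
$$\chi_i=\cos\omega(|x-\beta_i|)\quad(1\le i\le k),\qquad\chi_0=\sin\omega\big(\min_i|x-\beta_i|\big),$$
and $w_i=\chi_iu$ for $0\le i\le k$. For $i\ge1$, $\chi_i$ vanishes outside $B(\beta_i,R)$. We define a continuous map by
$$\Psi_\e:\calN\to C_k(S^d\times\R)\quad\text{where possible},\qquad\Psi_\e(u)=\big\{(\psi(\e\beta_i),P(w_i));\ 1\le i\le k\big\}.$$
More precisely, its domain is the open subset $\calN'$ of $\calN$ on which these $k$ points are distinct.

\begin{lemma}\label{lem:IMS}
If $\theta$ is small, there is $c_1>0$ such that for all $u\in\calN$
$$I(u)\ge\sum_{i=1}^kI(w_i)+c_1\norm{w_0}^2-\eta.$$
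\end{lemma}

\Proof We have $\sum_{i\ge0}\chi_i^2=1$ and, since $\omega\le\frac\pi2\sin\omega$,
$$\sum_{i\ge0}|\nabla\chi_i|^2\le\kappa^2\omega^2\le\tfrac14\underline V\chi_0^2.$$
Therefore
$$\norm{\nabla u}_2^2=\sum_{i\ge0}\norm{\nabla w_i}_2^2-\int\sum_{i\ge0}|\nabla\chi_i|^2u^2\ge\sum_{i\ge0}\norm{\nabla w_i}_2^2-\tfrac14\underline V\norm{w_0}_2^2.$$
On $B(\beta_i,R)$ we have $1-\chi_i\le\chi_0^2$, and outside these balls $\chi_0=1$. From $|f(\xi)|\le\frac18\underline V|\xi|+C|\xi|^p$ we get
$$\Big|F(u)-\sum_{i\ge1}F(w_i)\Big|\le\big(\tfrac18\underline V+C|u|^{p-1}\big)w_0^2.$$
Hence, with $c_1$ and $C$ depending only on $f$ and $\underline V$,
$$I(u)\ge\sum_{i\ge1}I(w_i)+2c_1\norm{w_0}^2-C\int|u|^{p-1}w_0^2.$$
Tile $\R^N$ by cubes of diameter $1$. If a cube contains a point where $\bar u<\theta$, the H\"older and Sobolev inequalities bound its contribution to the last integral by $C\theta^{p-1}$ times the squared $H^1$ norm of $w_0$ on the cube. We fix $\theta$ so that these terms are absorbed by $c_1\norm{w_0}^2$. The other cubes lie in $\bigcup_iB(\beta_i,2R_0)$. There are at most $Ck$ of them, and each contributes at most $C\Lambda^{p+1}e^{-2\kappa R}$. \QED

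We now choose a target for $\Psi_\e$. Let $m=\lfloor k/2\rfloor$. For $r=ck^{-1/d}\le1$ with a small fixed $c$, there are points $z_1,\dots,z_{m+1}\in S^d$ at mutual geodesic distances at least $4r$. Let $T\subset C_k(S^d\times\{0\})$ consist of the configurations formed by an antipodal pair on each geodesic sphere $\partial B(z_i,r)$, $i\le m$, together with $z_{m+1}$ if $k$ is odd. Then
$$T\cong(\R P^{d-1})^m,\qquad\dim T=n_k:=(d-1)m.$$
The points of a configuration in $T$ are at distances at least $r$. Since $\psi$ is Lipschitz, we can fix $c_A$ in \eqref{eq:range} so that
\begin{equation}\label{eq:sep}
\{(\psi(\e y_i),0)\}_{i=1}^k\in T\quad\Longrightarrow\quad|y_i-y_j|\ge20R\quad(i\ne j).
\end{equation}

\begin{proposition}\label{prop:lower}
There is $\delta_1>0$, independent of $\e$ and $k$, such that if $\eta\le\delta_1$ the set
$$\calB=\{u\in\calN';\ \Psi_\e(u)\in T,\ I(u)\le kE+\delta_1\}$$
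is closed in $H$, and $I\ge kE-\eta$ on $\calB$.
\end{proposition}

\Proof Let $u\in\calB$. For $i\ge1$ we have $w_i\ne0$ and $P(w_i)=0$, and $V(\e x)\ge m_0$ on the support of $w_i$. By Lemma \ref{lem:IMS},
\begin{equation}\label{eq:budget}
\sum_{i=1}^k\Big[L(w_i)-E+\tfrac12\int(V(\e x)-m_0)w_i^2\Big]+c_1\norm{w_0}^2\le I(u)-kE+\eta\le2\delta_1.
\end{equation}
By \eqref{eq:E} every term on the left is nonnegative. This proves the lower bound.

For small $\delta_1$, \eqref{eq:budget} also gives $w_i\in\calS_{\delta_0}$ and $\bar w_0\le\theta/4$. Choose $y_i$ with $\bar w_i(y_i)\ge4\theta$. Then $\bar u(y_i)\ge4\theta$, so $y_i$ belongs to the $i$-th cluster. We have $|u|\le\sum_{i\ge0}|w_i|$, and a unit ball meets the support of at most one $w_i$ with $i\geq1$. By Lemma \ref{lem:tight},
$$\max\bar u\le\Lambda-\tfrac34,\qquad\bar u\le\theta/2\ \text{ outside }\bigcup_iB(y_i,R_0).$$
Comparing with \eqref{eq:N0}, we see that $\calN_0$ contains a ball of fixed radius around $u$.

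By interpolation, $\norm{w_i}_{L^2(B(y_i,1))}\ge c$. So \eqref{eq:budget} shows that $V(\e x)\le m_0+C\delta_1$ at some point of $B(y_i,1)$. For small $\delta_1$ and $\e$, the point $\e\beta_i$ therefore lies in the compact subset $\{x\in\Omega;\,V\le m_0+\nu\}$ of $\Omega_1$. Finally $|\beta_i-\beta_j|\ge20R$ by \eqref{eq:sep}. These facts show that a limit of elements of $\calB$ belongs to $\calN$. Since $T$ is compact, it belongs to $\calB$. \QED

\subsection{An intersection property}

The orderings of a configuration form a principal bundle over $C_k(X)$ for the symmetric group $\mathfrak S_k$. We call it the labelling bundle. Let $\mathcal E$ be the associated vector bundle with fiber $\R^k$, and define
$$\ee={\rm w}_m(\mathcal E)^{d-1}\in H^{n_k}(C_k(X);\Z_2),$$
where ${\rm w}_m$ is the $m$-th Stiefel--Whitney class and $\ee=1$ if $n_k=0$. Over $T$, the bundle $\mathcal E$ is the sum of a trivial bundle and the tautological line bundles of the $m$ factors. If $t_1,\dots,t_m$ are the first Stiefel--Whitney classes of these line bundles, then
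\begin{equation}\label{eq:class}
\ee|_T=(t_1\cdots t_m)^{d-1}\ne0.
\end{equation}
On $\calN'$ the maps $\beta$ and $\Psi_\e$ induce the same labelling bundle, so $\beta^*\ee=\Psi_\e^*\ee$.

\begin{proposition}\label{prop:link}
Let $\eta\le\delta_1$, and let $\gamma:[0,1]\times\calA\to H$ be continuous, with
$$\gamma_0=\Phi_\e,\qquad I\circ\gamma\le kE+\delta_1,\qquad I\circ\gamma<kE-\eta\ \text{ on }[0,1]\times\partial\calA.$$
Then $Z=\gamma_1^{-1}(\calB)$ is nonempty, and $(\beta\circ\gamma_1)^*\ee\ne0$ on every open neighborhood of $Z$ in $\gamma_1^{-1}(\calN_0)$.
\end{proposition}

\Proof We first compute $\Psi_\e\circ\Phi_\e$. If $\Phi_\e(a)\in\calN$, each $\beta_i$ is within $2R$ of one of the points $y_j=\iota(x_j)/\e$. Hence the $y_j$ are more than $6R$ apart. Whenever they are so separated, Lemma \ref{lem:tight} shows that $\Phi_\e(a)\in\calN_0$, and radial symmetry gives $\beta_i=y_i$. Thus, where it is defined,
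\begin{equation}\label{eq:comp}
\Psi_\e(\Phi_\e(a))=\{(\psi(\iota(x_i)),\varrho(s_i))\}_{i=1}^k,\quad\varrho(s)=P\big(U_R(\cdot/s)\cos\omega(|\cdot|)\big).
\end{equation}
By \eqref{eq:scale}, $\varrho(\frac12)>0>\varrho(2)$ for small $\e$. So $(\psi\circ\iota)\times\varrho$ has odd degree over each point of $S^d\times\{0\}$. By \eqref{eq:sep}, every configuration $a$ for which the right side of \eqref{eq:comp} lies in $T$ belongs to $\calA\setminus\partial\calA$ and has $\Phi_\e(a)\in\calN'$. The preimage of a point of $T$ is therefore a product of $k$ preimages, and $\Psi_\e\circ\Phi_\e$ has odd degree over that point.

The map $\Psi_\e\circ\gamma$ is defined on the open set $\gamma^{-1}(\calN')$. The preimage of $T$ is $\gamma^{-1}(\calB)$. By Proposition \ref{prop:lower} it is compact and does not meet $[0,1]\times\partial\calA$. On a relatively compact neighborhood of it, approximate $\Psi_\e\circ\gamma$ by a smooth map transverse to $T$, also at $t=0,1$. The new preimage of $T$ is a compact cobordism between closed $n_k$-manifolds $\Sigma_0$ and $\Sigma_1$, lying at $t=0$ and $t=1$. The map $\Sigma_0\to T$ has odd degree, hence so has $\Sigma_1\to T$. By \eqref{eq:class}, $\ee$ pulls back nontrivially to $\Sigma_1$. For a close enough approximation, $\Sigma_1$ lies in any given neighborhood of $Z$, and the approximating map is homotopic there to $\Psi_\e\circ\gamma_1$. \QED

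\section{A neighborhood of expected solutions}\label{sec:4}

In this section we work in the setting of Theorem \ref{thm:1}, so that $H=H_0^1(D/\e)$ and $I=L$ on $H$. Let $U$ be the positive radial solution of $-\Delta U+U=U^p$. We use the following standard facts \cite{K,W}. The kernel of $-\Delta+1-pU^{p-1}$ in $H^1(\R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$, and
$$U\ge c(1+|x|)^{-N}e^{-|x|},\qquad U+|\nabla U|+|D^2U|\le Ce^{-|x|}.$$
For $\xi\ge U(0)+1$ we replace $\xi^p$ by its tangent line at that point, and we call the new function $f$. It satisfies (f1)--(f4). Since $G$ has only decreased and $G(U)$ is unchanged, $U$ still maximizes $G(w)/\norm{\nabla w}_2^{2^*}$ and is still a least energy solution. So Section \ref{sec:3} applies. Now $f$ is globally Lipschitz, and $f'$ is globally H\"older continuous with exponent $\sigma=\min\{1,p-1\}$.

We set
$$B=N+\frac{4(6N+1)}\sigma,\qquad\tau=\e^{B+N+1},$$
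and fix $A\ge8B$ so large that $\eta\le\tau^2$ for small $\e$. Note that $e^{-R}\le\tau$. For $y=(y_1,\dots,y_k)$ we write $U_i=U(\cdot-y_i)$ and $W_y=\sum_iU_i$. We define
$$\calM=\{W_y;\ |y_i-y_j|\ge B|\log\e|\text{ for }i\ne j\},\quad\calU=\{u\in H;\ \dist(u,\calM)<\rho\},$$
where the distance is taken in $H^1(\R^N)$ and $\rho>0$ is a small constant independent of $\e$ and $k$. By Lemma \ref{lem:tight} and the decay of $U$, we have $\calU\subset\calN_0$ when $\rho$ is small.

We need a version of the usual linear estimate which is uniform in $k$; compare \cite{LNW}.

\begin{lemma}\label{lem:lin}
Suppose that $|y_i-y_j|\ge B|\log\e|-2$ for $i\neq j$, and that $\varphi\in H^1(\R^N)$ is orthogonal in $H^1(\R^N)$ to all $\partial_nU_i$. Then, for small $\e$,
$$\norm\varphi\le C\norm{(-\Delta+1-f'(W_y))\varphi}_{-1}.$$
\end{lemma}

\Proof Let $l=\frac18B|\log\e|$, so that $ke^{-l}\to0$. Choose cut-off functions $\zeta_i$ equal to $1$ on $B(y_i,l)$, supported in $B(y_i,2l)$, with $|\nabla\zeta_i|\le C/l$. Put $\zeta_0=1-\sum_i\zeta_i$, $U_0=0$ and $g=(-\Delta+1-f'(W_y))\varphi$. The operator $-\Delta+1-f'(U)$ is Fredholm. For $i\geq1$, orthogonality gives $|(\zeta_i\varphi,\partial_nU_i)_{H^1}|\le Ce^{-l/2}\norm\varphi$. Hence, for $0\le i\le k$,
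$$\norm{\zeta_i\varphi}\le C\norm{(-\Delta+1-f'(U_i))(\zeta_i\varphi)}_{-1}+Ce^{-l/2}\norm\varphi.$$
On the support of $\zeta_i$ we have $f'(W_y)-f'(U_i)=o(1)$. The commutator $[\Delta,\zeta_i]\varphi$ equals ${\rm div}(\varphi\nabla\zeta_i)+\nabla\zeta_i\cdot\nabla\varphi$. Therefore
$$\norm{\zeta_i\varphi}\le C\norm{\zeta_ig}_{-1}+o(1)\norm\varphi_{H^1({\rm supp}\,\zeta_i)}+Ce^{-l/2}\norm\varphi.$$
Each point lies in at most two supports. Writing $g=g_0+{\rm div}\,g_1$ with $g_0,g_1\in L^2$, we see that $\sum_i\norm{\zeta_ig}_{-1}^2\le C\norm g_{-1}^2$. Squaring and summing proves the lemma. \QED

\begin{proposition}\label{prop:grad}
If $\rho$ is small, then every $u\in\calU$ with
$$I(u)\ge kE-3\tau^2,\qquad\norm{\nabla I(u)}\le\tau$$
satisfies $\dist(u,\calM)=o(1)$, uniformly in $u$ and $k$ as $\e\to0$.
\end{proposition}

\Proof We proceed in four steps.

\medskip\noindent{\sl Step 1: Decomposition.}
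Let $v=u-\nabla I(u)$. It solves $-\Delta v+v=f(u)$ in $D/\e$, so $v\in H^2\cap H^1_0(D/\e)$. As $f$ is Lipschitz,
\begin{equation}\label{eq:v}
-\Delta v+v=f(v)+h,\quad\norm h_2\le C\tau,\quad I(v)\ge kE-C\tau^2,\quad\norm v\le Ck.
\end{equation}
Take $W_{y^0}\in\calM$ with $\norm{v-W_{y^0}}\le2\rho$, and minimize $\norm{v-W_y}$ over the set where $|y_i-y_i^0|\le1$ for all $i$. On the boundary of this set, $\norm{W_y-W_{y^0}}\ge c$, as one sees on a ball $B(y_i^0,2)$. For small $\rho$ the minimum is thus attained in the interior. We obtain $v=W+\varphi$ with $W=W_y$ and $\norm\varphi\le2\rho$, where $y$ and $\varphi$ satisfy the assumptions of Lemma \ref{lem:lin}. Set
$$d_i=\min_{j\ne i}|y_i-y_j|,\qquad q=\sum_ie^{-d_i}\le Ck\e^B,$$
with $d_1=\infty$ if $k=1$. By the choice of $B$, $k^6q^{\sigma/4}\le C\e$.

\medskip\noindent{\sl Step 2: The interaction between the peaks.}
Let $\calR=f(W)-\sum_if(U_i)$. Expanding at each point around the largest of the $U_i$, we find
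$$|\calR|^2+\Big|F(W)-\sum_iF(U_i)-\sum_{i\ne j}f(U_i)U_j\Big|\le Ck^4\sum_{i\ne j}(U_iU_j)^{1+\sigma/2}.$$
Since $U_iU_j\le Cq$ and $\int(U_iU_j)^{\sigma/4}\le C$, the right side has integral at most $Ck^6q^{1+\sigma/4}\le C\e q$. Moreover
$$(U_i,U_j)_{H^1}=\int f(U_i)U_j\ge c|y_i-y_j|^{-N}e^{-|y_i-y_j|}.$$
Hence $L(W)=kE-\sum_{i<j}\int f(U_i)U_j+O(\e q)$. Keeping only nearest neighbors at distance at most $R$, we get
\begin{equation}\label{eq:inter}
\norm\calR_2^2\le C\e q,\qquad L(W)\le kE-cR^{-N}q+C\e q+Ck\tau.
\end{equation}

\medskip\noindent{\sl Step 3: The effect of the boundary.}
Let $\Theta=\int_{\partial(D/\e)}|\nabla v|^2$. Fix a smooth compactly supported vector field $X$ equal to the outer normal $\mathbf n$ on $\partial D$. The divergence theorem for $X(\e x)\zeta^2$ gives $\int_{\partial(D/\e)}\zeta^2\le C\norm\zeta^2$. So the functional $\mu:\zeta\mapsto\int_{\partial(D/\e)}\zeta\,\partial_{\mathbf n}v$ satisfies $\norm\mu_{-1}^2\le C\Theta$. In the whole of $\R^N$,
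$$(-\Delta+1-f'(W))\varphi=\calR+h+\mu+\big[f(W+\varphi)-f(W)-f'(W)\varphi\big].$$
The bracket has $H^{-1}$ norm at most $C\norm\varphi^{1+\sigma}$, because $2+\sigma<2^*$. For small $\rho$, Lemma \ref{lem:lin} yields
\begin{equation}\label{eq:phi1}
\norm\varphi^2\le C(\e q+\tau^2+\Theta).
\end{equation}

To estimate $\Theta$, let $r_i=\frac12\min\{d_i,R\}$. The balls $B(y_i,r_i)$ are disjoint. Let $\zeta_i$ be a smooth cut-off function equal to $1$ on $B(y_i,r_i-1)$ and supported in $B(y_i,r_i)$, with $|\nabla\zeta_i|\le2$. Define
$$Y(x)=X(\e x)+\sum_i\zeta_i(x)\big(X(\e y_i)-X(\e x)\big).$$
Then $|Y-X(\e\,\cdot)|+|DY|\le C\e R$. In particular $Y\cdot\mathbf n\ge\frac12$ on $\partial(D/\e)$. Also $DY=0$ outside $S=\R^N\setminus\bigcup_iB(y_i,r_i-1)$. Multiplying \eqref{eq:v} by $Y\cdot\nabla v$ gives the Pohozaev identity
\begin{multline*}
\tfrac12\int_{\partial(D/\e)}|\nabla v|^2\,Y\cdot\mathbf n=\int DY(\nabla v,\nabla v)-\int h\,Y\cdot\nabla v\\
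-\int{\rm div}\,Y\,\big(\tfrac12|\nabla v|^2+\tfrac12v^2-F(v)\big).
\end{multline*}
Consequently
$$\Theta\le C\e R\big(\norm\varphi^2+\norm W_{H^1(S)}^2\big)+Ck\tau.$$
If $y_i$ is a center nearest to $x$, counting the centers in shells around $x$ gives
$$W(x)+|\nabla W(x)|\le C(1+|x-y_i|)^Ne^{-|x-y_i|}.$$
Thus $\norm W^2_{H^1(S)}\le C\sum_ir_i^{3N}e^{-2r_i}\le CR^{3N}(q+k\tau)$. Inserting these bounds in \eqref{eq:phi1} and using $\e R^{3N+1}\to0$, we obtain
\begin{equation}\label{eq:phi2}
\norm\varphi^2\le C\e R^{3N+1}q+Ck\tau.
\end{equation}

\medskip\noindent{\sl Step 4: Conclusion.}
We have $L'(W)\varphi=-\int\calR\varphi$, and $L'$ is Lipschitz. By \eqref{eq:v}, \eqref{eq:inter} and \eqref{eq:phi2},
\begin{align*}
kE-C\tau^2\le L(v)&\le L(W)+\norm\calR_2^2+C\norm\varphi^2\\
&\le kE-\big(cR^{-N}-C\e R^{3N+1}\big)q+Ck\tau.
\end{align*}
Since $R=A|\log\e|$, it follows that $q\le CR^Nk\tau\le\e^B$ for small $\e$. So $W\in\calM$. By \eqref{eq:phi2}, $\norm{u-W}\le\tau+\norm\varphi=o(1)$. \QED

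The vector field $-\nabla I$ is globally Lipschitz. We denote by $\gamma_t(a)$, $t\ge0$, its flow line starting at $\Phi_\e(a)$.

\begin{proposition}\label{prop:inv}
For small $\e$, if $a\in\calA$ and $I(\gamma_t(a))\ge kE-3\tau^2$, then $\dist(\gamma_s(a),\calM)<\rho/2$ for all $s\in[0,t]$.
\end{proposition}

\Proof By Lemma \ref{lem:upper}, $Q(a)\le C\tau^2$. In particular $s_i=1+O(\tau)$, and
$$\norm{\Phi_\e(a)-W_y}\le\Big\|\Phi_\e(a)-\sum_iu_i\Big\|+\sum_i\norm{u_i-U_i}\le Ck\tau+C\eta=o(1).$$
If $|y_i-y_j|\le B|\log\e|$ for some $i\ne j$, then $\min\{u_i,u_j\}\ge c\e^{B+1}$ on $B(y_i,1)$. This contradicts \eqref{eq:overlap} and the choice of $\tau$. So $W_y\in\calM$, and $\dist(\gamma_0(a),\calM)=o(1)$.

By Proposition \ref{prop:grad}, $\norm{\nabla I(\gamma_s(a))}>\tau$ whenever $s\leq t$ and the distance to $\calM$ lies in $[\rho/4,\rho/2]$. To cross this range, the flow line would have to lose energy at least $\tau\rho/4$. But it loses at most $\eta+3\tau^2\le4\tau^2$. \QED

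\section{Proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:5}

\noindent{\bf Proof of Theorem \ref{thm:1}.}
We keep the notation of Section \ref{sec:4}. Let $\calK$ be the set of critical points of $I$ in $\calU$ with $I\ge kE-\tau^2$.

If $u\in\calK$, Proposition \ref{prop:grad} gives $W\in\calM$ with $\norm{u-W}=o(1)$. The $H^1$ norms of $u$ on unit balls are uniformly bounded, and $|f(u)|\le C|u|$. By interior and boundary elliptic estimates, $u$ is uniformly Lipschitz. So is $W$, and hence $\norm{u-W}_\infty=o(1)$. Thus $u\le U(0)+1$, the truncation of $f$ is inactive, and $u(\cdot/\e)$ is a solution of \eqref{eq:D} with $k$ peaks. Different values of $k$ give different solutions.

It remains to prove that $\#\calK\ge n_k+1$. Suppose that $\#\calK=n\le n_k$. Let
\begin{align*}
\calA_t&=\{a;\ I(\gamma_t(a))>kE-2\tau^2\},\\
\calA_\infty&=\{a;\ I(\gamma_t(a))\ge kE-\tau^2\text{ for all }t\}.
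\end{align*}
The sets $\calA_t$ are open and $\calA_\infty$ is compact. By Proposition \ref{prop:inv}, the maps $\beta\circ\gamma_s$, $0\le s\le t$, are defined on $\calA_t$. They form a homotopy, so they induce isomorphic labelling bundles there. Since $\calU$ is bounded, Palais--Smale sequences in it have convergent subsequences. As $\calK$ is finite, each flow line from $\calA_\infty$ converges to a point of $\calK$.

We claim that $\calA_\infty$ is covered by at most $n$ open subsets of $\calA_0$ over each of which the labelling bundle is trivial. Fix disjoint small open balls $B_u\subset\calU$ centered at the points $u\in\calK$. Let $\mathcal Q\subset\calA_\infty$ be compact and nonempty, and let $b$ be the largest limit of $I$ along flow lines from $\mathcal Q$. The set $\mathcal Q'\subset\mathcal Q$ where the limit equals $b$ is compact.

By the Palais--Smale property, passing from the concentric half ball of $B_u$ to $\partial B_u$ costs a definite amount of energy. So a flow line from $\mathcal Q'$ which is in the half ball, with energy close enough to $b$, stays in $B_u$ afterwards. By compactness there is a single time $t$ such that the open sets
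$$O_u=\{a\in\calA_t;\ \gamma_t(a)\in B_u\},\qquad u\in\calK,\ I(u)=b,$$
cover $\mathcal Q'$. The bundle is trivial over $O_u$, because $B_u$ is contractible. We start with $\mathcal Q=\calA_\infty$, remove these open sets from $\mathcal Q$, and repeat. The value $b$ decreases strictly at each step, which proves the claim.

Let $O$ be the union of the sets obtained. A partition of unity shows that the labelling bundle over $O$ is induced from the quotient by $\mathfrak S_k$ of the $n$-fold join of $\mathfrak S_k$ \cite{Sc}. This is a complex of dimension $n-1<n_k$. Hence $(\beta\circ\gamma_0)^*\ee=0$ on $O$; if $n=0$, the set $O$ is empty.

For large $t$ the compact set $\{a;\,I(\gamma_t(a))\ge kE-\tau^2\}$ lies in $O$. It contains $\gamma_t^{-1}(\calB)$ by Proposition \ref{prop:lower}. So $O\cap\calA_t$ is an open neighborhood of $\gamma_t^{-1}(\calB)$ on which $(\beta\circ\gamma_t)^*\ee=0$. On the other hand, by Lemma \ref{lem:upper} the flow on $[0,t]$ satisfies the assumptions of Proposition \ref{prop:link}. This contradiction shows that $\#\calK\ge(d-1)\lfloor k/2\rfloor+1$. Summing over $k$ gives the last assertion of the theorem. \QED

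\noindent{\bf Proof of Theorem \ref{thm:2}.}
We return to the general setting of Section \ref{sec:3}. We may assume $\delta\le\min\{\delta_1,b_0\}$. Fix $A\ge1$ with $c_0A>N$. For small $c$ and $\e$, and $k\le ck_\e$, both \eqref{eq:range} and $\eta\le\delta/4$ hold. We fix such $\e$ and $k$.

Let $\Gamma$ be the class of maps $\calA\to H$ which are homotopic to $\Phi_\e$, relative to $\partial\calA$, within $\{I<kE+\delta\}$. For $\lambda\ge0$ set
$$I^\lambda(u)=I(u)+\tfrac\lambda2\norm{\nabla u}_2^2,\qquad b(\lambda)=\inf_{\gamma\in\Gamma}\max_\calA I^\lambda\circ\gamma.$$
By Lemma \ref{lem:upper} and Propositions \ref{prop:lower} and \ref{prop:link}, there is $\lambda_0=\lambda_0(\e,k)>0$ such that
\begin{equation}\label{eq:minmax}
\max_{\partial\calA}I^\lambda\circ\Phi_\e<kE-\eta\le b(\lambda)\le kE+\delta/2\qquad(0\le\lambda<\lambda_0).
\end{equation}
If $I$ satisfies the Palais--Smale condition, the deformation lemma shows that $b(0)$ is a critical value, and we are done.

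In general we use the monotonicity argument of Struwe \cite{St} and Jeanjean \cite{J}. The function $b$ is nondecreasing. Let $\lambda\in(0,\lambda_0)$ be a point where it is differentiable, and let $\lambda_n\downarrow\lambda$. Choose $\gamma^n\in\Gamma$ with $\max I^{\lambda_n}\circ\gamma^n\le b(\lambda_n)+\lambda_n-\lambda$. For large $n$, every $u\in\gamma^n(\calA)$ with $I^\lambda(u)\ge b(\lambda)-(\lambda_n-\lambda)$ satisfies
$$\tfrac12\norm{\nabla u}_2^2=\frac{I^{\lambda_n}(u)-I^\lambda(u)}{\lambda_n-\lambda}\le b'(\lambda)+3.$$
Since $F(\xi)\le\frac14\underline V\xi^2+C|\xi|^{2^*}$ and $I(u)\le kE+\delta$, all these $u$ lie in a bounded subset of $H$.

If $I^\lambda$ had no bounded Palais--Smale sequence at the level $b(\lambda)$, the deformation lemma would push $\gamma^n$, for large $n$, below $b(\lambda)$. By \eqref{eq:minmax} the deformation can be taken to fix $\Phi_\e(\partial\calA)$. As $I\le I^\lambda$, the deformed map would still belong to $\Gamma$, which is impossible. So $I^\lambda$ has a critical point $u$ at the level $b(\lambda)$.

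The function $v=u(\cdot/\e)$ solves our problem with the parameter $\e'=\e\sqrt{1+\lambda}$, and $J_{\e'}(v)=(1+\lambda)^{-N/2}b(\lambda)$. After decreasing $\lambda_0$, this is within $\delta$ of $kE$. Thus, for each $k$, every admissible $\e$ has a right neighborhood in which almost every parameter gives the required solution. It follows that the exceptional set for this $k$ has measure zero. Taking the union over $k$ completes the proof. \QED

\begin{thebibliography}{99}
\footnotesize

\bibitem{AMN} A. Ambrosetti, A. Malchiodi, W.-M. Ni, Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres II, Indiana Univ. Math. J. 53 (2004), 297--329.

\bibitem{AMS} A. Ambrosetti, A. Malchiodi, S. Secchi, Multiplicity results for some nonlinear Schr\"odinger equations with potentials, Arch. Ration. Mech. Anal. 159 (2001), 253--271.

\bibitem{AWZ} W. Ao, J. Wei, J. Zeng, An optimal bound on the number of interior spike solutions for the Lin--Ni--Takagi problem, J. Funct. Anal. 265 (2013), 1324--1356.

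\bibitem{BCo} A. Bahri, J.-M. Coron, On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BC1} V. Benci, G. Cerami, The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems, Arch. Rational Mech. Anal. 114 (1991), 79--93.

\bibitem{BC2} V. Benci, G. Cerami, Multiple positive solutions of some elliptic problems via the Morse theory and the domain topology, Calc. Var. Partial Differential Equations 2 (1994), 29--48.

\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I, Arch. Rational Mech. Anal. 82 (1983), 313--345.

\bibitem{BJ} J. Byeon, L. Jeanjean, Standing waves for nonlinear Schr\"odinger equations with a general nonlinearity, Arch. Ration. Mech. Anal. 185 (2007), 185--200.

\bibitem{CJT} S. Cingolani, L. Jeanjean, K. Tanaka, Multiplicity of positive solutions of nonlinear Schr\"odinger equations concentrating at a potential well, arXiv:1305.3685.

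\bibitem{CL} S. Cingolani, M. Lazzo, Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations, Topol. Methods Nonlinear Anal. 10 (1997), 1--13.

\bibitem{DHP} E. N. Dancer, J. Hillman, A. Pistoia, Deformation retracts to the fat diagonal and applications to the existence of peak solutions of nonlinear elliptic equations, Pacific J. Math. 256 (2012), 67--78.

\bibitem{DY1} E. N. Dancer, S. Yan, A singularly perturbed elliptic problem in bounded domains with nontrivial topology, Adv. Differential Equations 4 (1999), 347--368.

\bibitem{DY2} E. N. Dancer, S. Yan, On the existence of multipeak solutions for nonlinear field equations on $\R^N$, Discrete Contin. Dynam. Systems 6 (2000), 39--50.

\bibitem{DKW} M. del Pino, M. Kowalczyk, J. Wei, Concentration on curves for nonlinear Schr\"odinger equations, Comm. Pure Appl. Math. 60 (2007), 113--146.

\bibitem{FH} E. Fadell, S. Husseini, Category weight and Steenrod operations, Bol. Soc. Mat. Mexicana 37 (1992), 151--161.

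\bibitem{J} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.

\bibitem{JT} L. Jeanjean, K. Tanaka, A remark on least energy solutions in $\R^N$, Proc. Amer. Math. Soc. 131 (2003), 2399--2408.

\bibitem{K} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{LNW} F.-H. Lin, W.-M. Ni, J. Wei, On the number of interior peak solutions for a singularly perturbed Neumann problem, Comm. Pure Appl. Math. 60 (2007), 252--281.

\bibitem{L} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283.

\bibitem{Sc} A. S. Schwarz, The genus of a fiber space, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

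\bibitem{Si} B. Simon, Semiclassical analysis of low lying eigenvalues I, Ann. Inst. H. Poincar\'e Sect. A 38 (1983), 295--308.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.

\bibitem{Su} D. Sullivan, Genetics of homotopy theory and the Adams conjecture, Ann. of Math. 100 (1974), 1--79.

\bibitem{T} R. Thom, Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables, Comment. Math. Helv. 28 (1954), 17--86.

\bibitem{W} M. I. Weinstein, Modulational stability of ground states of nonlinear Schr\"odinger equations, SIAM J. Math. Anal. 16 (1985), 472--491.

\bibitem{Z} X. Zhang, Infinitely many positive solutions of a nonlinear Schr\"odinger equation without symmetry, arXiv:2612.31024.

\end{thebibliography}
\end{document}
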